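\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Fill}{Fill}

\title{Wandering Julia components and nested Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that a wandering Julia component of a rational map is a point
unless it is separated from every Fatou domain by uncountably many Julia
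components which are Jordan curves. This extends Zeng's theorem on exposed
components to buried components. As a consequence, all wandering Julia
components of a rational map are points if and only if none of them is a
Jordan curve. Nothing is assumed about the critical orbits. The main tools
are a Cantor--Bendixson argument in the space of Julia components and a
surgery which turns a buried component into an exposed one.
\end{abstract}

\maketitle

\section{Introduction}

A rational map $f:\Chat\to\Chat$ of degree at least two sends each
component of its Julia set onto a component. Such a Julia component is
\textbf{wandering} if no two of its iterated images coincide, and
\textbf{preperiodic} otherwise. Fatou domains never wander~\cite{Sul}.
In contrast, a disconnected Julia set has uncountably many components, of
which only countably many are preperiodic~\cite{McM}. We say that a Julia
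component $M$ \textbf{separates} two connected sets if they lie in
different components of $\Chat\setminus M$. We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $K$ be a wandering Julia component of a rational map. Then $K$ is a
point, unless every Fatou domain is separated from $K$ by uncountably many
Julia components which are Jordan curves.
\end{theorem}

Branner and Hubbard~\cite{BH} conjectured that the wandering Julia
components of a polynomial are points. This was established by Kozlovski
and van Strien~\cite{KS} and by Qiu and Yin~\cite{QY}. The statement fails
for rational maps, since McMullen~\cite{McM} found Julia sets homeomorphic
to the product of a Cantor set and a circle; see~\cite{God} for wandering
Jordan curves in degree three. Theorem~\ref{thm:main} shows that
McMullen's phenomenon is present whenever the statement fails.

\begin{corollary}\label{cor:main}
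For a rational map of degree at least two, the following are equivalent.
\begin{enumerate}
\item Every wandering Julia component is a point.
\item No wandering Julia component is a Jordan curve.
\item At most countably many Julia components have disconnected complement.
\end{enumerate}
\end{corollary}

For geometrically finite maps, the corollary follows from the theorem of
Pilgrim and Tan~\cite{PT} that wandering components are points or Jordan
curves. The number of complementary components of wandering components of
more general maps was studied in~\cite{CPTa,CPY}. The closest earlier
result concerns \textbf{exposed} Julia components, that is, those which
intersect the boundary of some Fatou domain; the others are
\textbf{buried}. It was obtained by Gao, Xu, and Yang~\cite{GXY} under a
nonrecurrence hypothesis, and by Zeng in general.

\begin{theoremA}[{\cite[Theorem~1.1]{Zen}}]
If a Julia component of a rational map is both wandering and exposed, then
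it consists of one point.
\end{theoremA}

A component is exposed exactly when no Julia component at all separates it
from a suitable Fatou domain. Theorem~\ref{thm:main} allows any family of
separating components, provided that only countably many of them are
Jordan curves. McMullen's example shows that the remaining exception
occurs. Our proof applies Theorem~A to an auxiliary rational map, so it
does not give a new proof of Theorem~A. Nor does it describe the topology
of those wandering components which are not points.

The central step is to show that $K$ is a point if no \emph{wandering}
component separates it from some Fatou domain
(Proposition~\ref{prop:point}). We use the tree-like way in which Julia
components separate one another; compare~\cite{Shib,PT,CPTa}. The critical
values and the periodic Fatou domains determine a finite union of
intervals in this tree, containing only countably many Julia components.
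The orbit of $K$ could a priori converge to these intervals, passing from
one periodic component to another, and then no puzzle would be available.
We exclude this by a descent on the Cantor--Bendixson rank. The statement
is analogous to Sharkovsky's theorem that an infinite limit set of an
interval map of zero entropy contains no periodic point;
see~\cite[Chapter~VI]{BC}.

The orbit of $K$ therefore returns to a disk away from these intervals.
The pullbacks of this disk may be multiply connected. Following~\cite{Zen},
we fill them in to obtain puzzle pieces. The role played there by the
closure of one Fatou domain is taken over by a larger invariant continuum,
which the holes of the pullbacks avoid. If the return times are unbounded,
two successive first entries give pullbacks of bounded degree, as
in~\cite[Section~3]{Zen}. If they are bounded, we straighten a return map
to a new rational map, for which $K$ is exposed.

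Section~\ref{sec:cells} introduces intervals and sides of Julia
components. Section~\ref{sec:limit} shows that a wandering orbit cannot
converge to finitely many countable intervals, and
Section~\ref{sec:reduction} carries out the reduction to Theorem~A. In
Section~\ref{sec:curves} we find Jordan curves in every uncountable
interval and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Cells, intervals, and sides}\label{sec:cells}

Throughout, $f$ is a rational map of degree $d\ge2$ whose Julia set $J$ is
disconnected. We refer to~\cite{Mil} for the standard facts on Fatou and
Julia sets. Let $\cJ$ be the set of Julia components with the quotient
topology. It is compact and metrizable, and $M_n\to M$ in $\cJ$ if and only
if every neighborhood of $M$ in $\Chat$ contains $M_n$ for large $n$. The
map $f$ acts continuously on $\cJ$, with at most $d$ preimages for each
element. An \textbf{annulus} means a doubly connected domain.

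Two facts from plane topology will be used freely. A compact set which
separates two points of $\Chat$ has a component which separates them.
Every Julia component has a neighborhood basis of domains bounded by
finitely many disjoint Jordan curves in the Fatou set.

\subsection{Intervals of Julia components}

\begin{definition}
A \textbf{cell} is a Julia component or a Fatou domain. A \textbf{side} of
$L\in\cJ$ is a component of $\Chat\setminus L$. For cells $X$ and $Y$, the
\textbf{interval} $[X,Y]\subset\cJ$ consists of the Julia components which
equal $X$ or $Y$ or separate $X$ from $Y$.
\end{definition}

A side is a simply connected domain and a union of cells. Let $s,s'$ be
sides of distinct components $L,L'$. Then
\begin{equation}\label{eq:disjoint}
 L'\not\subset s\ \text{ and }\ L\not\subset s'
 \quad\Longrightarrow\quad s\cap s'=\varnothing,
\end{equation}
because the connected set $s\cup L$ then lies in one side of $L'$. If
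instead $L'\subset s$ and $L\subset s'$, we set $A(L,L')=s\cap s'$. This is
the annulus between $L$ and $L'$, and it is a union of cells.

\begin{lemma}\label{lem:interval}
Let $X,Y,Z$ be cells.
\begin{enumerate}
\item The set $[X,Y]$ is compact, and $[X,Z]\subset[X,Y]\cup[Y,Z]$.
\item The relation $M\in[X,M']$ is a linear order on $[X,Y]$. Every
nonempty closed subset has a first and a last element.
\item $[f(X),f(Y)]\subset f([X,Y])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in X$ and $y\in Y$. Then $M\notin[X,Y]$ if and only if some path
from $x$ to $y$ avoids $M$. This gives (1).

Suppose that distinct components $M,M'$ both separate $x$ from $y$. The
union of $M$ with its two sides containing $x$ and $y$ is connected, so one
of these sides contains $M'$. If it is the side of $y$, then $M\in[X,M']$.
If it is the side of $x$, then $M$ and $y$ lie in the same side of $M'$,
so $M'\in[X,M]$. This gives the order. Its initial and final segments
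$[X,M]$ and $[M,Y]$ are compact, and (2) follows.

If $M$ separates $f(x)$ from $f(y)$, then $f^{-1}(M)$ separates $x$ from
$y$, and so does one of its components. This gives (3).
\end{proof}

Let $s$ be a side of $L$. If $X,Y\subset s$, then the compact set $[X,Y]$
does not contain $L$. By Lemma~\ref{lem:interval}(1), the intervals $[L,X]$
and $[L,Y]$ agree near $L$. We call their common germ at $L$ the
\textbf{germ} of $s$. The side $s$ is \textbf{exposed} if $L$ is isolated
in this germ, and \textbf{buried} otherwise.

A \textbf{collar} of $s$ is an annulus $C=s\setminus\overline D$, where
$D\Subset s$ is a Jordan disk whose boundary lies in the Fatou set. There
are arbitrarily thin collars, in the sense that $D$ may be chosen to
contain any compact subset of $s$. If $X$ is the Fatou domain containing
$\partial D$, we write $I(C)=[L,X]$. Thus $I(C)$ consists of $L$ and the
Julia components which are \textbf{essential} in $C$, that is, which lie in
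$C$ and separate its two complementary components.

\begin{lemma}\label{lem:exposed}
Let $\Omega$ be a Fatou domain in a side $s$ of $L$, and suppose that no
Julia component separates $L$ from $\Omega$. Then $L$ meets
$\partial\Omega$, and $\Chat\setminus s$ is a component of
$\Chat\setminus\Omega$. Every exposed side contains such a Fatou domain.
\end{lemma}

\begin{proof}
Let $E$ be the component of $\Chat\setminus\Omega$ containing the continuum
$\Chat\setminus s$. Its boundary is a continuum in $\partial\Omega$. The
Julia component containing $\partial E$ either equals $L$ or separates $L$
from $\Omega$. Hence $\partial E\subset L$. The domain $s$ therefore avoids
$\partial E$, and so it avoids $E$. If $s$ is exposed, then $I(C)=\{L\}$
for a thin collar $C$, which gives the last assertion.
\end{proof}

\subsection{Sides and their dynamics}

Let $s$ be a side of $L$. The set $s\cap f^{-1}(f(L))$ is compact, so one
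component of $\Chat\setminus f^{-1}(f(L))$ contains all thin collars of
$s$. It is mapped properly onto a side of $f(L)$, which we denote by
$f_*s$.

\begin{lemma}\label{lem:germ}
Let $s$ be a side of $L$.
\begin{enumerate}
\item For every sufficiently thin collar $C$ of $f_*s$, there is a collar
$C'$ of $s$ such that $f:C'\to C$ is an unbranched covering. The map
$f:I(C')\to I(C)$ is an order-preserving homeomorphism.
\item Either $f(s)=f_*s$ or $f(s)=\Chat$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $C=f_*s\setminus\overline D$ with all critical values in $f_*s$
contained in $D$. Its preimage under the proper map above consists of
annuli, one for each boundary component of the source. Let $C'$ be the one
adjoining $\partial s$.

If a Julia component $M\subset C$ is not essential, some path crosses $C$
without meeting $M$. Lifting this path shows that no preimage of $M$ is
essential in $C'$. If $M$ is essential, then so is some component of its
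preimage. The finite deck group permutes these components transitively and
preserves their order, so there is only one. This proves (1).

If $s$ contains no component of $f^{-1}(f(L))$, then $f(s)=f_*s$. Otherwise
$f(s)\supset f(L)\supset f(\partial s)$, so $f(s)$ is open and closed.
\end{proof}

\begin{lemma}\label{lem:family}
Let $\cS$ be a family of pairwise disjoint sides, each meeting $J$, with
$f_*\cS\subset\cS$. Then every member of $\cS$ is preperiodic under $f_*$,
and only finitely many are periodic.
\end{lemma}

\begin{proof}
At most $d$ members satisfy $f(s)=\Chat$. Every orbit of $f_*$ in $\cS$
contains one of them. Otherwise all the sets $f^n(s)$ would be sides,
whereas $f^n(s)\supset J$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:repel}
Let $s$ be a buried side of $L$, with $f(L)=L$ and $f_*s=s$. Fix $C,C'$ as
in Lemma~\ref{lem:germ}, and let $M'\in I(C')$ denote the preimage of
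$M\in I(C)$. If $M\ne L$ is sufficiently close to $L$, then
\[
 C'\cap f^{-1}(A(L,M))=A(L,M'),\qquad M'\subset A(L,M),
\]
and the sequence $M,M',M'',\ldots$ converges to $L$.
\end{lemma}

\begin{proof}
The equality follows from Lemma~\ref{lem:germ}. For $M$ close to $L$, both
$M$ and $M'$ belong to $I(C)$, so they are comparable. If
$M'\not\subset A(L,M)$, then $f$ maps $A(L,M')$ into itself. This annulus
meets $J$ because $s$ is buried, which contradicts Montel's theorem.
Hence the intervals $[L,M],[L,M'],\ldots$ decrease. The last element of
their intersection is fixed by $f$, so it equals $L$ by what we have just
proved.
\end{proof}

\section{Limit sets of wandering components}\label{sec:limit}

For a wandering Julia component $K$, write $K_n=f^n(K)$, and let
$\omega(K)\subset\cJ$ be the set of limit points of this sequence. It is
nonempty and compact, and $f(\omega(K))=\omega(K)$. Our aim in this section
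is to show that $\omega(K)$ cannot lie in a countable set spanned by
finitely many cells.

We need the following fact from~\cite[Lemmas~2.1 and~3.1]{Zen}. Let
$\Omega$ be an infinitely connected invariant Fatou domain. Call the
components of $\Chat\setminus\Omega$ ends, and give the set of ends the
quotient topology. For each end $E$ there is an end $\sigma(E)$ with
boundary $f(\partial E)$. If the ends $\sigma^n(E)$ are pairwise distinct,
then they have infinitely many limit points.

\begin{lemma}\label{lem:infinite}
For every wandering Julia component $K$, the set $\omega(K)$ is infinite.
\end{lemma}

\begin{proof}
A finite limit set is a cycle. Passing to an iterate, we may then assume
that $K_n\to L=f(L)$. Let $s_n$ be the side of $L$ containing $K_n$. All but
finitely many sides $s$ of $L$ satisfy $f(s)=f_*s$, and in the others $K_n$
can only lie in a thin collar when $n$ is large. Hence $s_{n+1}=f_*s_n$ for
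large $n$. By Lemma~\ref{lem:family}, after passing to a further iterate
and to an image of $K$, all $K_n$ lie in one side $s=f_*s$.

Suppose that $s$ is buried. Choose $M$ as in Lemma~\ref{lem:repel}, with
$A(L,M)\subset C'$. For all large $n$ we have $K_n\subset A(L,M)$. By
induction, these $K_n$ lie in each of the annuli $A(L,M'),A(L,M''),\ldots$.
But the intersection of these annuli is empty.

Suppose that $s$ is exposed, and let $\Omega\subset s$ be given by
Lemma~\ref{lem:exposed}. The ends of $\Omega$ other than $\Chat\setminus s$
are compact subsets of $s$. Thus $\Omega$ is the only Fatou domain meeting
every collar of $s$, and so $f(\Omega)=\Omega$. Let $E_n$ be the end
containing $K_n$. These ends converge to the end $\Chat\setminus s$ and
differ from it, so each occurs only finitely often. For large $n$, the end
$E_n$ therefore contains no component of $f^{-1}(\Omega)$, which gives
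$E_{n+1}=\sigma(E_n)$. This contradicts the fact quoted above.
\end{proof}

For a compact set $E\subset\cJ$ and an ordinal $\alpha$, let $E^{(\alpha)}$
be the $\alpha$th Cantor--Bendixson derivative. Recall that, for compact
sets $E$ and $E_1$,
\begin{equation}\label{eq:derived}
 (E\cup E_1)^{(\alpha)}=E^{(\alpha)}\cup E_1^{(\alpha)},\qquad
 f(E)^{(\alpha)}\subset f(E^{(\alpha)}).
\end{equation}
If $E$ is countable and nonempty, there is a largest $\alpha$ with
$E^{(\alpha)}\ne\varnothing$. We call it the \textbf{rank} of $E$. The
corresponding derivative is finite.

\begin{proposition}\label{prop:limit}
Let $X_1,\ldots,X_m$ be cells such that $T=\bigcup_{i,j}[X_i,X_j]$ is
countable. Then $\omega(K)\not\subset T$ for every wandering Julia
component $K$.
\end{proposition}

\begin{proof}
Suppose that $\omega=\omega(K)\subset T$, and set
\[
 H=\bigcup_{X,Y\in\omega}[X,Y].
\]
A Julia component lies outside $H$ exactly when one of its sides contains
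all members of $\omega$. That side then contains all members of $H$. It
follows that $H$ is compact and that $[X,Y]\subset H$ for $X,Y\in H$. In
the same way $[X,Y]\subset T$ for $X,Y\in T$, so $H\subset T$.
Lemma~\ref{lem:interval}(3) gives $H\subset f(H)$.

Each iterate of $f$ gives such a set for the same $K$. Replace $f$ by an
iterate for which the rank $\alpha$ of $H$ is least. By
Lemma~\ref{lem:infinite}, $\alpha\ge1$. We will find a further iterate with
smaller rank.

\smallskip
\noindent\textit{Step 1. Sides of maximal rank.}
The finite set $F=H^{(\alpha)}$ satisfies $F\subset f(F)$ by
\eqref{eq:derived}, so $f$ permutes $F$. Let $L\in F$. Since
$T\subset\bigcup_i[L,X_i]$, only finitely many sides of $L$ contain members
of $\omega$, and near $L$ the set $H$ is the union of their germs. Call such
a side $s$ a \emph{top side} if $L\in[L,X]^{(\alpha)}$ for one, and hence
every, cell $X\subset s$. Top sides are buried, and they are finite in
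number.

Let $s$ be a top side of $L$, and take $X\in\omega$ in $s$. The compact set
$E=H\cap f^{-1}([L,X])$ is mapped onto $[L,X]$. By \eqref{eq:derived},
$E^{(\alpha)}$ contains a preimage $L_1$ of $L$, and $L_1\in F$. Some side
$s_1$ of $L_1$ contains members of $E$ arbitrarily close to $L_1$. Then
$f_*s_1=s$, and $s_1$ is a top side by Lemma~\ref{lem:germ}(1). Thus $f_*$
permutes the top sides.

\smallskip
\noindent\textit{Step 2. The limit set follows the top sides.}
Let $s_1$ be a top side of $L_1$, and set $s=f_*s_1$ and $L=f(L_1)$. We
claim that
\[
 X\in\omega,\quad X\subset s_1\quad\Longrightarrow\quad f(X)\subset s.
\]
Choose $Y\in[L_1,X]$, $Y\ne L_1$, so close to $L_1$ that $f(Y)\subset s$.
If $f(X)\not\subset s$, then
\[
 [L,f(Y)]\subset[f(X),f(Y)]\subset f([X,Y]).
\]
By \eqref{eq:derived}, the set $[X,Y]^{(\alpha)}\subset F$ contains a
preimage of $L$. The only preimage of $L$ in $F$ is $L_1$. However,
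$L_1\notin[X,Y]$, since $X$ and $Y$ lie in $s_1$. This proves the claim.

\smallskip
\noindent\textit{Step 3. The top sides trap the orbit.}
Let $g$ be an iterate of $f$ which fixes every member of $F$ and every top
side. Let $\omega_g\subset\omega$ and $H_g\subset H$ be the sets defined by
$g$ and $K$. We claim that a top side $s$ which contains one member $Z$ of
$\omega_g$ contains them all.

Let $L$ be the component of which $s$ is a side, and apply
Lemma~\ref{lem:repel} to $g$ and $s$. The members of $\omega$ in $s\cup L$
form a compact set. By Step~2, the only one mapped to $L$ by $g$ is $L$.
Hence, for $M$ close enough to $L$, every member of $\omega$ in $s$ whose
image lies in $A(L,M)$ is contained in $C'$, and therefore in $A(L,M')$. We
may also assume that $Z\not\subset A(L,M)$.

The set $Q=s\setminus A(L,M')$ is compact, and its interior contains
$s\setminus A(L,M)$. Thus $g$ maps each member of $\omega$ in $Q$ into the
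interior of $Q$. By continuity, $g^n(K)\subset Q$ implies
$g^{n+1}(K)\subset Q$ for all large $n$. Since $Z$ lies in the interior of
$Q$, the orbit eventually stays in $Q$. This proves the claim.

\smallskip
Now let $L\in F$. If $\omega_g$ lies in a top side of $L$, then
$L\notin H_g$. Otherwise, by Step~3, no top side of $L$ contains a member
of $\omega_g$, and hence none contains a member of $H_g$. In both cases
$L\notin H_g^{(\alpha)}$. Since $H_g^{(\alpha)}\subset F$, the rank of
$H_g$ is less than $\alpha$, a contradiction.
\end{proof}

\section{Reduction to exposed components}\label{sec:reduction}

This section is devoted to the following statement.

\begin{proposition}\label{prop:point}
Let $K$ be a wandering Julia component and $\Omega$ a Fatou domain. If no
wandering Julia component separates $K$ from $\Omega$, then $K$ is a point.
\end{proposition}

By Lemma~\ref{lem:interval}(3), the hypothesis passes to $f(K)$ and
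$f(\Omega)$. Moreover, $K$ is a point if $f(K)$ is. By Sullivan's theorem,
after passing to an iterate we may therefore assume that
$f(\Omega)=\Omega$. We normalize so that $\infty\in\Omega$. For a bounded
continuum or domain $X$, let $\Fill(X)$ be the complement of the component
of $\Chat\setminus X$ containing $\infty$.

\subsection{An invariant continuum and filled pullbacks}

Let $R$ be the complement of the union of all bounded sides of wandering
Julia components. It is compact, it is a union of cells, and it contains
$\Omega$ and $K$. Lemma~\ref{lem:interval}(3) gives $f(R)\subset R$.

By \eqref{eq:disjoint}, two bounded sides are disjoint or nested. Each
component of $\Chat\setminus R$ is therefore an increasing union of bounded
sides. It is a bounded simply connected domain, and its boundary is a
continuum in $J\cap R$. In particular, $R$ is connected. Consequently, a
continuum in the Fatou set which separates two points of $R$ meets $R$, and
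so is contained in $R$.

To each critical value $v$ we associate a cell $M_v\subset R$. If $v\in R$,
it is the cell containing $v$. Otherwise it is the Julia component
containing the boundary of the component of $\Chat\setminus R$ around $v$.
Whenever $M_v$ is a Julia component, we have $v\in\Fill(M_v)$. Let $S$ be
the closure of the forward orbit of the following subsets of $R$:
\begin{itemize}
\item the point $\infty$, and all attracting cycles (including
superattracting ones), parabolic cycles, and rotation domains contained in
$R$;
\item each critical value $v$ for which $M_v$ is a Fatou domain;
\item each $M_v$ which is a preperiodic Julia component;
\item for each pair of distinct wandering components $M_v$ and $M_w$, one
Jordan curve in the Fatou set which separates them.
\end{itemize}
Then $S\subset R$ is compact, $f(S)\subset S$, and $S$ meets only finitely
many cells. By the classification of periodic Fatou domains,
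\begin{equation}\label{eq:attract}
 \operatorname{dist}(f^n(z),S)\longrightarrow0
 \quad\text{locally uniformly for }z\in R\setminus J.
\end{equation}

\begin{definition}
A simply connected domain $W$ is \textbf{admissible} if
$\overline W\cap S=\varnothing$ and $\partial W\cap J=\varnothing$.
\end{definition}

The components of $f^{-n}(W)$ are then bounded and finitely connected, and
their closures avoid $S$. The next lemma says that their holes avoid $R$.

\begin{lemma}\label{lem:fill}
Let $W$ be admissible and let $U$ be a component of $f^{-n}(W)$, where
$n\ge1$. Then
\[
 \Fill(U)\cap R\subset U.
\]
If $U$ meets $R$ and $\Fill(U)$ contains no critical point of $f$, then $f$
is injective on $U$.
\end{lemma}

\begin{proof}
If $U$ avoids the continuum $R\ni\infty$, then so does $\Fill(U)$. Assume
from now on that $U$ meets $R$.

Let $n=1$. If $U$ contains no critical point, then $f:U\to W$ is conformal
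and both assertions hold. Otherwise $W$ contains a critical value $v$.
Since $W$ meets $R$ and avoids $S$, the cell $M=M_v$ is a wandering Julia
component contained in $W$. Because of the curves included in $S$, it is
the same component for all critical values in $W$. Thus
$W\setminus\Fill(M)$ is an annulus without critical values. Its preimage in
$U$ consists of annuli, one around each component $E$ of
$\Chat\setminus U$. If $E$ is bounded, its union with this annulus is a
bounded domain with boundary in $f^{-1}(M)$. So $E$ lies in a bounded side
of a component of $f^{-1}(M)$. This component is wandering, and hence
$E\cap R=\varnothing$.

Let $n>1$, and set $U_1=f(U)$. By induction and the inclusion $S\subset R$,
the domain $W_1=\Fill(U_1)$ is admissible. Let $U'$ be the component of
$f^{-1}(W_1)$ containing $U$, and set
\[
 P=\Fill(U'),\qquad E=P\setminus\bigl(U'\cap f^{-1}(U_1)\bigr).
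\]
Then $E$ is a compact subset of $P$. It avoids $R$, by the case $n=1$, the
induction hypothesis, and the invariance of $R$. Hence $R$ lies in the
unbounded component $O$ of $\Chat\setminus E$. Since $P$ is simply
connected, $O\cap P$ is connected, and so it is a component of
$f^{-1}(U_1)$. As $U$ meets $R$, we get $U=O\cap P$. Therefore
$\Fill(U)=P$ and $P\cap R\subset U$. If $P$ contains no critical point,
then $f:U'\to W_1$ is conformal.
\end{proof}

\begin{lemma}\label{lem:nice}
There are an admissible domain $V$ and an integer $n_0\ge1$ such that $V$
contains infinitely many $K_n$, and
\[
 f^n(\partial V)\cap V=\varnothing\quad(n\ge0),\qquad
 f^n(\partial V)\cap\overline V=\varnothing\quad(n\ge n_0).
\]
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_m$ be the cells meeting $S$; one of them is $\Omega$.
They lie in $R$, so every component separating $X_i$ from $\Omega$ is
preperiodic. Hence $T=\bigcup_{i,j}[X_i,X_j]=\bigcup_i[\Omega,X_i]$ is
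countable. By Proposition~\ref{prop:limit}, there is
$L\in\omega(K)\setminus T$. Then $L\subset R$ and
$\Fill(L)\cap S=\varnothing$.

Choose an admissible Jordan disk $D\supset\Fill(L)$. Its boundary separates
$L$ from $\infty$, so it lies in $R$. By \eqref{eq:attract}, there is $n_0$
such that $f^n(\partial D)\cap\overline D=\varnothing$ for $n\ge n_0$. Set
$\Gamma=\bigcup_{n\ge0}f^n(\partial D)$, let $V_0$ be the component of the
open set $D\setminus\Gamma$ containing $L$, and set $V=\Fill(V_0)$. Then
$L\subset V\subset D$ and $\partial V\subset\Gamma\subset R\setminus J$.
This gives all the assertions except the first displayed one.

The continuum $f^n(\partial V)$ avoids $V_0$, so it either avoids $V$ or
lies in $V$. In the second case $n\ge1$, and $\partial V$ lies in a
component $U$ of $f^{-n}(V)$. Then $\overline V\subset\Fill(U)$, and
Lemma~\ref{lem:fill} gives $f^n(R\cap\overline V)\subset R\cap V$. Thus
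$f^{kn}(\partial V)\subset V$ for all $k\ge1$, contrary to the choice of
$n_0$.
\end{proof}

Fix this domain $V$. A \textbf{piece} of depth $n$ is a set $P=\Fill(U)$,
where $U$ is a component of $f^{-n}(V)$ meeting $R$. By
Lemma~\ref{lem:fill}, $f^j$ maps $P\cap R$ into the piece $\Fill(f^j(U))$ of
depth $n-j$, for $0\le j\le n$. The boundary of $P$ lies in $R\setminus J$,
and $f^n(\partial P)\subset\partial V$. By Lemma~\ref{lem:nice}, it follows
that $\partial P$ meets no piece of depth at least $n$. So if two pieces
meet, the deeper one is contained in the other, and they coincide if the
depths are equal. When $K_{j+n}\subset V$, we write $P_n(K_j)$ for the piece
of depth $n$ containing $K_j$.

\subsection{Straightening}

We use a variant of the Douady--Hubbard straightening theorem~\cite{DH} in
which the domain may be disconnected and multiply connected;
compare~\cite{CPTb}.

\begin{lemma}\label{lem:straighten}
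Let $W\subset\mathbb C$ be a Jordan disk and $U\Subset W$ a finite union of
domains with disjoint closures, all bounded by finitely many disjoint
analytic curves. Let $g:U\to W$ be a proper map of degree at least two,
holomorphic near $\overline U$ and without critical points on $\partial U$.
Set $\cK=\bigcap_n g^{-n}(W)$. Then there are a rational map $\tilde f$ and
a quasiconformal homeomorphism $h$ of $\Chat$ such that
$h\circ g=\tilde f\circ h$ on $U$ and the Julia set of $\tilde f$ is
$h(\partial\cK)$.
\end{lemma}

\begin{proof}
Set $B=\Chat\setminus W$. Each component $E$ of $\Chat\setminus U$ is a
compact planar surface, and $g$ maps its boundary curves onto $\partial B$
by orientation-preserving coverings, of degrees $d_1,\ldots,d_m$, say. Take
a rational function with exactly $m$ poles, of these orders. The preimage
$E'$ of a large closed round disk under this function is a planar surface
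with the same boundary degrees. Identify the round disk conformally with
$B$. Lift $g|_{\partial E}$ to a diffeomorphism $\partial E\to\partial E'$,
and extend it to a diffeomorphism $E\to E'$. Composition gives a
quasiregular map $E\to B$ extending $g|_{\partial E}$.

One component $E$ contains $B$ in its interior. For this component, choose
the diffeomorphism so that near $B$ it is a conformal embedding into the
interior of $E'$. We obtain a quasiregular map $G$ of $\Chat$ which extends
$g$, is holomorphic on $U\cup B$, and maps $B$ into its interior. Every
orbit visits $\Chat\setminus(U\cup B)$ at most once. Hence $G$ preserves a
bounded measurable conformal structure and is quasiconformally conjugate
to a rational map~\cite{Shia}. By the Schwarz lemma, $B$ lies in the basin
of an attracting fixed point of $G$. The full basin is
$\Chat\setminus\cK$, and its boundary corresponds to the Julia set.
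\end{proof}

\subsection{Returns to the admissible domain}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
We may assume that $K\subset V$. Consider the gaps between successive times
$n$ with $K_n\subset V$.

\smallskip
\noindent\textit{Case 1. The gaps are unbounded.}
Let $m$ and $m+r$ be successive times, and set $Y=P_r(K_m)$. The pieces
$P_{r-j}(K_{m+j})$, $0\le j<r$, are pairwise disjoint. Indeed, if those
with indices $j<j'$ met, then $K_{m+j}$ would lie in a piece of depth
$r-j'$. The orbit would then visit $V$ at the time $m+j+r-j'$, which lies
strictly between $m$ and $m+r$. Let $k\ge0$ be least with $K_k\subset Y$.
By the same argument and the minimality of $k$, the pieces
$P_{r+k-j}(K_j)$, $0\le j<k$, are pairwise disjoint.

Let $U$ be the component of $f^{-(r+k)}(V)$ containing $K$. The fillings of
$U,f(U),\ldots,f^{r+k-1}(U)$ are the pieces in these two families. By
Lemma~\ref{lem:fill},
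\[
 \deg(f^{r+k}:U\to V)\le d^{\,2(2d-2)}.
\]
Fix a smooth function $u$ with compact support in $V$ which equals $1$ on
the compact set $V\cap J$. The function $u\circ f^{r+k}$ on $U$, extended by
zero, equals $1$ on $K$, and its Dirichlet integral is bounded
independently of $r$. The modulus of the annulus
$\Fill(U)\setminus\Fill(K)$ therefore has a positive lower bound
independent of $r$.

Suppose that $K$ is not a point. Then all the pieces $\Fill(U)$ so obtained
contain a fixed neighborhood of $\Fill(K)$. Choose in this neighborhood a
Jordan curve $\gamma$ in the Fatou set which separates $K$ from $\infty$.
Then $\gamma\subset R$, so $f^{r+k}(\gamma)\subset V$ by
Lemma~\ref{lem:fill}. Since $r$ is arbitrarily large, this contradicts
\eqref{eq:attract}.

\smallskip
\noindent\textit{Case 2. The gaps are bounded.}
Set $t_0=0$, and let $t_{k+1}$ be the least $t\ge t_k+n_0$ with
$K_t\subset V$. The pieces $P_{t_{k+1}-t_k}(K_{t_k})$ have bounded depths,
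so they form a finite family $P^1,\ldots,P^l$. By the minimality of the
times $t_{k+1}$, distinct members of this family are disjoint. By
Lemma~\ref{lem:nice}, they are compactly contained in $V$. Write
$P^i=\Fill(U_i)$, where $U_i$ is a component of $f^{-a_i}(V)$ and $a_i$ is
the depth of $P^i$. Define $g=f^{a_i}$ on $U_i$.

Choose a Jordan disk $W\Subset V$ with analytic boundary which contains
$V\cap J$, the closures of the $P^i$, and the critical values of $g$. Then
$W$ is admissible. Restrict $g$ to $g^{-1}(W)$, and let $\cK$ be its
nonescaping set. We have $g^k(K)=K_{t_k}$, so $K\subset\cK$. If $g$ has
degree one, then $\cK$ is a point and we are done. Otherwise let
$\tilde f$ and $h$ be given by Lemma~\ref{lem:straighten}.

We have $\partial\cK=\cK\cap J$. Indeed, a disk contained in $\cK$ is
mapped into $V$ by infinitely many iterates of $f$, so it avoids $J$. On
the other hand, the repelling periodic points of $\tilde f$ are dense in
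$h(\partial\cK)$, and they correspond to repelling periodic points of $f$.
Since $\partial W$ avoids $J$, the set $\cK\cap J$ is a union of Julia
components of $f$. Their images under $h$ are the Julia components of
$\tilde f$. In particular, $h(K)$ is a wandering Julia component of
$\tilde f$.

We claim that no Julia component $M\subset\cK$ separates $K$ from $\infty$.
Otherwise, in the bounded side of $M$ containing $K$, choose a Jordan curve
$\gamma$ in the Fatou set which separates $K$ from $\infty$. Then
$\gamma\subset R$. For arbitrarily large $n$, the component $M$ lies in a
component $U$ of $f^{-n}(W)$. By Lemma~\ref{lem:fill},
\[
 \gamma\subset\Fill(U)\cap R\subset U.
\]
Hence $f^n(\gamma)\subset W$, which contradicts \eqref{eq:attract}.

By the claim and Lemma~\ref{lem:exposed}, $h(K)$ meets the boundary of the
Fatou domain of $\tilde f$ containing $h(\infty)$. Theorem~A, applied to
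$\tilde f$, shows that $K$ is a point.
\end{proof}

\section{Uncountable intervals and the main theorem}\label{sec:curves}

We now drop the normalizations of Section~\ref{sec:reduction}. We first show
that an uncountable interval forces the annular dynamics of McMullen's
example. We then combine this with Proposition~\ref{prop:point}.

\subsection{Jordan curves in uncountable intervals}

The following lemma is well known; see~\cite[\S7]{McM} and~\cite{PT}. We
include the short proof.

\begin{lemma}\label{lem:circles}
Let $A_0,A_1\Subset A$ be disjoint essential subannuli of an annulus $A$.
Suppose that an iterate $h$ of $f$ maps each $A_i$ onto $A$ as an
unbranched covering. Then, for every $w\in\{0,1\}^{\mathbb N}$, the set
\[
 C_w=\{z:h^n(z)\in A_{w_n}\text{ for all }n\ge0\}
\]
is a Jordan curve in $J$ which is essential in $A$. If $A$ is a union of
cells, then $C_w$ is a Julia component.
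\end{lemma}

\begin{proof}
The annuli $A_i$, and hence $A$, have finite modulus, and the coverings
have degree at least two. Let $\tau$ generate the deck group of the
universal cover $\tilde A$. Parametrize its hyperbolic axis by $c$, with
$c(t+1)=\tau c(t)$. The inverse branches of $h$ lift to univalent maps
$\phi_i:\tilde A\to\tilde A$ with $\phi_i\tau^{e_i}=\tau\phi_i$ and
$|e_i|\ge2$. They contract the hyperbolic metric uniformly, and their
images lie at bounded distance from the axis. By periodicity,
$\phi_i(c(e_it))$ stays at bounded distance from $c(t)$.

Set $D_n=e_{w_0}\cdots e_{w_{n-1}}$. The maps
$t\mapsto\phi_{w_0}\cdots\phi_{w_{n-1}}(c(D_nt))$ converge uniformly to a
map $c_w$ with $c_w(t+1)=\tau c_w(t)$, whose distance from $c$ is bounded
independently of $w$. By the contraction, its image is the full lift of
$C_w$. If $c_w(t)=c_w(t')$, then injectivity of the $\phi_i$ shows that
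$D_n(t-t')$ is bounded, so $t=t'$. Thus $C_w$ is an essential Jordan curve.

The derivatives of $h^n$ tend to infinity on $C_w$, so $C_w\subset J$. If
$A$ is a union of cells, then so is each component of $h^{-n}(A)$, and
hence so is $C_w$.
\end{proof}

In a finite directed graph, every vertex leads to a \textbf{terminal}
vertex, that is, a vertex $v$ such that every path starting at $v$ can be
continued back to $v$. We use this observation twice.

\begin{proposition}\label{prop:curves}
Every uncountable interval contains uncountably many Jordan curves.
\end{proposition}

\begin{proof}
Passing to an iterate, we may assume that all periodic Fatou domains are
invariant. Call a side \emph{thick} if $I(C)$ is uncountable for each of
its collars $C$. By Lemma~\ref{lem:germ}, $f_*$ preserves thickness. At
each of its condensation points, an interval contains the germ of a thick
side. In particular, an uncountable interval contains two disjoint
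uncountable intervals. We say that $I\subset\cJ$ \emph{covers} $I'$ if
$f^n(I)\supset I'$ for some $n\ge1$.

\smallskip
\noindent\textit{Step 1. A finite family of target intervals.}
For an invariant Fatou domain $\Omega$, let $\cS_\Omega$ be the family of
thick sides of those components $L$ for which $[\Omega,L]$ is countable. It
is invariant under $f_*$ by Lemma~\ref{lem:interval}(3). Two such
components span a countable interval, so neither lies in a thick side of
the other. By \eqref{eq:disjoint}, the members of $\cS_\Omega$ are pairwise
disjoint. There are finitely many choices of $\Omega$. By
Lemma~\ref{lem:family}, every member of every $\cS_\Omega$ is therefore
eventually mapped into one finite set $\cS$ of periodic thick sides.

For each $s\in\cS$, a side of $L$, Lemma~\ref{lem:repel} applied to an
iterate gives a Julia component $M\subset s$ such that every neighborhood
of $L$ in $I_s=[L,M]$ covers $I_s$. The intervals $I_s$ are uncountable.

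We claim that every uncountable interval $I$ covers some $I_s$. Choose a
thick side $t$ of a component $N$ and a collar $C$ of $t$ with
$I(C)=[N,X]\subset I$, where $X$ is a Fatou domain. Choose $n\ge1$ so that
$\Omega=f^n(X)$ is invariant. Then $f^n(I)$ contains both $[\Omega,f^n(N)]$
and the germ of $f_*^nt$. If $[\Omega,f^n(N)]$ is countable, then
$f_*^nt\in\cS_\Omega$. Otherwise let $L$ be its first condensation point.
Then $[\Omega,L]$ is countable, and the side of $L$ containing $f^n(N)$
belongs to $\cS_\Omega$. In either case, $f^n(I)$ contains the germ of a
member of $\cS_\Omega$. A later image contains the germ of a member of
$\cS$, and the claim follows.

\smallskip
\noindent\textit{Step 2. An interval which covers itself twice.}
Let $I^*$ be the interval in the statement. The covering relation is
transitive and makes the intervals $I_s$ into a finite directed graph. By
Step~1, $I^*$ covers a terminal vertex $I$. Choose disjoint uncountable
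intervals $I^0,I^1\subset I$. Each covers some $I_s$, which in turn covers
or equals $I$. So $f^{n_i}(I^i)\supset I$ for suitable $n_0,n_1\ge1$. For
$g=f^{n_0n_1}$, both $g(I^0)$ and $g(I^1)$ contain $I$. Hence every member
of $I$ has at least $2^k$ preimages in $I$ under $g^k$.

\smallskip
\noindent\textit{Step 3. Annuli without critical values.}
We compare this exponential growth with the linear growth of the number of
critical values, in the spirit of~\cite{MS}. Write $I=[L,M]$, and fix
$x\in L$ and $y\in M$. Let $B$ consist of $x$, $y$, $g^k(x)$, $g^k(y)$, and
the critical values of $g^k$. Since $\#B=O(k)$, we may fix $k$ with
$2^k\ge5\#B+2$.

Call $N\in I\setminus\{L,M\}$ \emph{regular} if $B$ lies in the union of
the two sides of $N$ containing $x$ and $y$. The complements of these
unions are disjoint for different $N$. Thus at most $\#B$ members of $I$,
including $L$ and $M$, fail to be regular. The \emph{type} of a regular
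member is the number of points of $B$ in its side containing $x$. There are
at most $\#B$ types. If $N$ and $N'$ have the same type, then $A(N,N')$
avoids $B$. For each type with at least three members, form the union of
all these annuli. This gives a finite family $\mathcal A$ of annuli. Each
of them separates $x$ from $y$, avoids $B$, is a union of cells, and
contains a member of $I$. The family is nonempty because $I$ is infinite.

Let $A\in\mathcal A$, and choose $N\in I$ in $A$. From the preimages of $N$
in $I$ under $g^k$, discard those which are not regular, and then the first
two and the last two of each type. At least two remain. Let $N_3$ be one of
them, with preimages $N_1<N_2<N_3<N_4<N_5$ of the same type. The component
$A'$ of $g^{-k}(A)$ containing $N_3$ is an annulus which covers $A$ without
branching. It avoids $x$ and $y$, and it separates them since it contains
$N_3$. As in Lemma~\ref{lem:germ}, it contains only one preimage of $N$.
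Consequently,
\[
 A'\subset A(N_2,N_4)\Subset A(N_1,N_5).
\]
So each $A\in\mathcal A$ has two distinct preimage components under $g^k$,
each essential and compactly contained in a member of $\mathcal A$.

\smallskip
\noindent\textit{Step 4. The Jordan curves.}
For each of these two components, draw an edge from $A$ to the member of
$\mathcal A$ containing it. Let $A$ be a terminal vertex of this graph. Its
two outgoing edges extend to closed paths, which we repeat until they have
the same length $l$. Pulling $A$ back along these paths gives two essential
annuli $A_0,A_1\Subset A$ which cover $A$ under $h=g^{kl}$. They are
distinct components of $h^{-1}(A)$, since their images under $g^{k(l-1)}$
are distinct. By Lemma~\ref{lem:circles}, $I$ contains uncountably many
Jordan curves.

Finally, $f^n(I^*)\supset I$ for some $n$. All but finitely many of these
curves avoid the critical values of $f^n$, and their preimages in $I^*$ are
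Jordan curves.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K$ is not a point, and let $\Omega$ be a Fatou domain. By
Proposition~\ref{prop:curves}, it is enough to show that $[\Omega,K]$ is
uncountable.

Suppose that it is countable. Let $\mathcal W$ be the set of its wandering
members. It contains $K$, and none of its members is a point. The closure
of $\mathcal W$ is countable and compact, so it has an isolated point $M$,
and $M\in\mathcal W$. Let $s$ be the side of $M$ containing $\Omega$. For a
sufficiently thin collar $C$ of $s$, we have $I(C)\subset[\Omega,K]$ and
$I(C)\cap\mathcal W=\{M\}$. Since $I(C)=[M,X]$ for a Fatou domain $X$,
Proposition~\ref{prop:point} shows that $M$ is a point. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
All three conditions hold if the Julia set is connected, so assume that it
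is not. Only countably many Julia components are preperiodic. Hence (1)
implies (2) and (3), and each of (2) and (3) implies that only countably
many Julia components are Jordan curves. By Theorem~\ref{thm:main}, this
implies (1).
\end{proof}

\begin{remark}
Periodic sequences $w$ in Lemma~\ref{lem:circles} give periodic curves.
The proof therefore also yields a sufficient condition in terms of periodic
components: if only finitely many periodic Julia components of $f$ are
Jordan curves, then all wandering Julia components of $f$ are points.
\end{remark}

\end{document}
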